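\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\Ocal{{\mathcal O}}
\def\Lcal{{\mathcal L}}
\def\X{{\mathcal X}}
\def\Xs{{\mathcal X}^{\star}}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Fourier-Mukai Transform and the Graph of Addition]
{The Rank-One Limit of the Fourier-Mukai Transform via the Graph of Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of van der Geer and Kouvidakis for the
limit of the Fourier-Mukai transform in a degeneration of torus rank~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the spectrum of a discrete valuation ring with algebraically closed
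residue field $k$, and let $\X\to S$ be a complete rank-one degeneration of a
principally polarized abelian variety $X_\eta$ of dimension $g$. Its special
fibre $X_0$ is built from a principally polarized abelian variety $B$ of
dimension $g-1$ and a line bundle $J\in{\rm Pic}^0(B)$: one takes the
$\PP^1$-bundle $q:\PP=\PP(J\oplus\Ocal_B)\to B$ and glues its two natural
sections by a translation. We write $\nu:\PP\to X_0$ for the gluing map and put
$\xi=c_1(\Ocal_\PP(1))$ and $\delta=c_1(J)$, so that
$\xi^2=q^*\delta\cdot\xi$.

A cycle $c$ on $X_\eta$ and its Fourier-Mukai transform $F(c)$ specialize to
classes $c_0$ and $\varphi_0$ in the rational Chow group of $X_0$. Every class
on $X_0$ has the form $\nu_*(q^*z+q^*w\cdot\xi)$ with classes $z,w$ on $B$,
which in general are not unique. Van der Geer and Kouvidakis \cite{GK} expressed
$\varphi_0$ in terms of $c_0$ and the Fourier-Mukai transform $F_B$ of $B$.

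\begin{theorem}\label{main}
If $c_0=\nu_*(q^*z+q^*w\cdot\xi)$, then $\varphi_0=\nu_*(q^*a+q^*b\cdot\xi)$,
where
\begin{align*}
a&=F_B(w)+\sum_{n=0}^{2g-2}\sum_{m=0}^{n}\frac{(-1)^m}{(n+2)!}\,
F_B\big[(z+w\delta)\,\delta^m\big]\cdot\delta^{n-m+1},\\
b&=\sum_{n=0}^{2g-2}\sum_{m=0}^{n}\frac{(-1)^m}{(n+2)!}\,
F_B\big[\big(((-1)^{n+1}-1)z-w\delta\big)\,\delta^m\big]\cdot\delta^{n-m}.
\end{align*}
\end{theorem}

Modulo algebraic equivalence $\delta$ vanishes, and one obtains their second
result.

\begin{theorem}\label{algeq}
The class $\varphi_0$ is algebraically equivalent to
$\nu_*(q^*F_B(w)-q^*F_B(z)\cdot\xi)$.
\end{theorem}

The proof in \cite{GK} constructs a regular toroidal model of $\X\times_S\X$,
extends the addition map and the Poincar\'e bundle to it, puts $c$ in general
position by the moving lemma, and computes the powers of two exceptional
divisors. The recent work of Bae, Molcho and Pixton \cite{BMP} and of Bae, Feusi,
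Iribar L\'opez and Molcho \cite{BFIM} on the Fourier transform of the universal
rank-one family also proceeds by resolving the addition map.

The proof given here needs none of these steps. We take the closure of the graph
of addition in $\X\times_S\X\times_S\X$. Its special fibre has one evident
component, given by a trilinear equation in a $(\PP^1)^3$-bundle over $B\times B$.
This component already has the full degree of the graph, because
$3\cdot3^{g-1}=3^g$, so there is no other. The formula then comes from the
projective bundle formula. The argument is valid in every characteristic and
does not require $\X$ to be regular.

Two ideas are taken from \cite[\S\S3, 5]{GK}: to express the Poincar\'e class
through the theta bundle of the family, and to describe addition on $\PP$ by
products of its two coordinates. Our hypersurface $D$ is in fact isomorphic to
the blow-up $\tilde V$ used there, but we use no result proved in that paper.
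Comparing degrees to exclude extra components of a flat limit is a classical
device. Cycles have rational coefficients, projective bundles parametrize
quotients, and our reference for intersection theory is \cite{F}, with
\S\S20.1--20.3 for schemes over $S$.

\section{Rank-one degenerations and specialization}\label{setup}

The setting is that of \cite[\S2]{GK}, which goes back to Mumford \cite{Mu} and
Namikawa \cite{Na}. We list the part of it that we need. Let
$v:q^*J\to\Ocal(1)$ and $u:\Ocal\to\Ocal(1)$ be the components of the
tautological quotient on $\PP$. The two natural sections are $\PP_1=\{u=0\}$ and
$\PP_2=\{v=0\}$, and $u/v$ identifies $G=\PP\setminus(\PP_1\cup\PP_2)$ with the
$\GG_m$-bundle associated to $J$.

\begin{enumerate}
\item[(i)] The scheme $\X$ is flat and proper over $S$, and $X_0$ is reduced.
The map $\nu$ is an open immersion on $G$ and maps each $\PP_i$ isomorphically
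onto $X_0\setminus G$.
\item[(ii)] The open subscheme $\Xs=X_\eta\cup G$ of $\X$ is a semi-abelian
scheme over $S$. Its special fibre $G$ is the extension of $B$ by $\GG_m$
defined by $J$.
\item[(iii)] There is a line bundle $\Lcal$ on $\X$ that defines the principal
polarization of $X_\eta$ and is ample on $X_0$. It satisfies
$\nu^*\Lcal\cong\Ocal(1)\otimes q^*M$, where $M$ defines the principal
polarization of $B$.
\end{enumerate}

For an abelian variety $A$ we denote the projections and the addition
$A\times A\to A$ by $q_1,q_2$ and $\mu$. If $\theta$ is the first Chern class of
a line bundle defining a principal polarization, we put
$$
\ell_A=\mu^*\theta-q_1^*\theta-q_2^*\theta,\qquad
h_A=\mu^*\theta+q_1^*\theta+q_2^*\theta .
$$
Then $\ell_A$ is the class of the Poincar\'e bundle, and the Fourier-Mukai
transform is $\alpha\mapsto q_{2*}(e^{\ell_A}\cdot q_1^*\alpha)$. On $X_\eta$
and $B$ we take for $\theta$ the classes of $\Lcal$ and $M$.

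Let $\mathcal Y$ be proper over $S$. The specialization $\spe[V]$ of a
subvariety $V\subset Y_\eta$ is the cycle of the special fibre of its closure in
$\mathcal Y$. This defines a map on cycles that preserves dimension and rational
equivalence. On Chow groups it commutes with proper push-forward and with first
Chern classes of line bundles on $\mathcal Y$; see \cite[\S20.3 and
Prop.~2.6(e)]{F}. In particular it preserves degrees with respect to such line
bundles.

\section{The graph of the addition map}

We begin in the special fibre. Let
$$
W=\{(x_1,x_2,x_3)\in\PP\times\PP\times\PP:\ q(x_3)=q(x_1)+q(x_2)\},
$$
a $(\PP^1)^3$-bundle over $B\times B$ with projections $p_i:W\to\PP$. Write
$u_i,v_i,\xi_i$ for the pull-backs of $u,v,\xi$ under $p_i$, and put
$s=q_1^*\delta$ and $t=q_2^*\delta$. Pull-backs from $B\times B$ are omitted
from the notation.

As for any extension by $\GG_m$, the group law of $G$ is given by an isomorphism
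$q_1^*J\otimes q_2^*J\cong\mu^*J$, under which it reads
$u_3/v_3=(u_1/v_1)(u_2/v_2)$. We therefore consider the hypersurface
$$
D=\{u_3v_1v_2=v_3u_1u_2\}\subset W .
$$
In the Chow ring of $W$ we have
\begin{equation}\label{rel}
\xi_1^2=s\xi_1,\quad \xi_2^2=t\xi_2,\quad \xi_3^2=(s+t)\xi_3,\quad
[D]=\xi_1+\xi_2+\xi_3-s-t .
\end{equation}
For $j=2,3$ let $D_j\subset D$ be the open subset where $x_j\in G$.

\begin{lemma}\label{D}
\begin{enumerate}
\item The variety $D$ is smooth and irreducible of dimension $2g$, and the graph
of the group law of $G$ is a dense open subset of it.
\item The maps $(p_1,p_j):D_j\to\PP\times G$ are isomorphisms.
\item The map $p_1:D\to\PP$ is flat of relative dimension $g$, and its
restriction to $D\setminus(D_2\cup D_3)$ has fibres of dimension at most $g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally over $B\times B$, the hypersurface $D$ is the product of the base with
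the smooth irreducible surface in $(\PP^1)^3$ that has the same equation. This
gives (1). For (2), solve the equation for the remaining point:
$(u_3:v_3)=(u_1u_2:v_1v_2)$ on $D_2$, and $(u_2:v_2)=(u_3v_1:v_3u_1)$ on $D_3$.
For (3), note that $p_1:W\to\PP$ is smooth with irreducible fibres of dimension
$g+1$, none of which lies in the divisor $D$. Outside $D_2\cup D_3$ both $x_2$
and $x_3$ lie on $\PP_1\cup\PP_2$, so they are determined up to finitely many
choices by $x_1$ and $q(x_2)\in B$.
\end{proof}

Now let $\Gamma\subset\X\times_S\X\times_S\X$ be the closure of the graph of the
addition map of $X_\eta$, with its reduced structure and its projections
$\rho_i:\Gamma\to\X$. It is integral and flat over $S$, so its special fibre
$\Gamma_0$ has pure dimension $2g$. The graph of the addition map of $\Xs$ is
flat over $S$ and hence lies in $\Gamma$. By Lemma \ref{D}(1), the map
$\nu\times\nu\times\nu$ thus restricts to a finite map
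$$
f:D\to\Gamma_0,
$$
which is birational onto a component of $\Gamma_0$. Put
$\theta_i=c_1(\rho_i^*\Lcal)$. By (iii) we have
\begin{equation}\label{theta}
f^*\theta_i=\xi_i+p_i^*q^*c_1(M).
\end{equation}

\begin{proposition}\label{limit}
The cycles $[\Gamma_0]$ and $f_*[D]$ are equal. In particular $f$ is surjective.
\end{proposition}

\begin{proof}
The cycle $[\Gamma_0]-f_*[D]$ is effective and $h=\theta_1+\theta_2+\theta_3$ is
ample on $\Gamma_0$. So it suffices to show that $[\Gamma_0]$ and $f_*[D]$ have
the same degree with respect to $h$.

Let $A$ be a principally polarized abelian variety of dimension $n$. The ample
class $h_A$ induces the isogeny $(x,y)\mapsto(2x+y,x+2y)$ of $A\times A$, whose
kernel is isomorphic to $A[3]$ and has order $3^{2n}$. By Riemann-Roch
\cite[\S16]{AV} this order is the square of $\deg e^{h_A}=h_A^{2n}/(2n)!$.
Hence $\deg e^{h_A}=3^n$. Taking $A=X_\eta$ and specializing, we find
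$$
\deg(e^h\cdot[\Gamma_0])=3^g .
$$

On the other hand, $f^*h=h_B+\xi_1+\xi_2+\xi_3$ by \eqref{theta}. The classes
$s$ and $t$ are numerically trivial, so in computing degrees we may put
$s=t=0$ in \eqref{rel}. Then $\xi_i^2=0$, and
\begin{align*}
\deg(e^h\cdot f_*[D])
&=\deg\big(e^{h_B}(1+\xi_1)(1+\xi_2)(1+\xi_3)(\xi_1+\xi_2+\xi_3)\big)\\
&=3\deg(e^{h_B}\xi_1\xi_2\xi_3)=3\cdot3^{g-1}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{charts}
For $j=2,3$ put $U_j=\rho_j^{-1}(\Xs)$. Then
$(\rho_1,\rho_j):U_j\to\X\times_S\Xs$ is an isomorphism. It identifies the
restriction of $f$ to $f^{-1}(U_j)=D_j\cong\PP\times G$ with $\nu\times{\rm id}_G$.
\end{corollary}

\begin{proof}
The map $(\rho_1,\rho_j)$ is proper and is an isomorphism on generic fibres.
Its composite with $f:D_j\to U_j$ is the finite map $\nu\times{\rm id}_G$. Since
$D_j$ maps onto the special fibre of $U_j$ by Proposition \ref{limit}, the map
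$(\rho_1,\rho_j)$ has finite fibres. Its target is flat over $S$ with smooth
generic fibre and reduced special fibre, hence normal \cite[Lemma 4.1.18]{Liu}.
A finite birational map from an integral scheme to a normal one is an
isomorphism.
\end{proof}

\section{Passage to the special fibre}

We now carry the cycle $c$ along. Working in one dimension at a time, we may
assume that $c$ is a $d$-cycle.

\begin{lemma}\label{pull}
Let $\gamma$ be any class in $A_d(\PP)$ with $\nu_*\gamma=c_0$. Then
$\spe(\rho_1^*c)=f_*p_1^*\gamma$ in $A_{d+g}(\Gamma_0)$.
\end{lemma}

\begin{proof}
By (i) every subvariety of $X_0$ is the birational image of a subvariety of
$\PP$. So every rational equivalence on $X_0$ is the push-forward of one on
$\PP$ \cite[Prop.~1.4]{F}. We may therefore represent $\gamma$ by a cycle for
which $\nu_*\gamma=\spe(c)$ holds as an equality of cycles. We show that then
the $(d+g)$-cycles $\spe(\rho_1^*c)$ and $f_*p_1^*\gamma$ are equal.

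They agree on $U_2$ and on $U_3$, since by Corollary \ref{charts} they restrict
there to $\spe(c)\times[G]$ and $\nu_*\gamma\times[G]$ respectively. Moreover,
both lie over a closed set $Z\subset X_0$ of dimension at most $d$, namely the
union of $\nu({\rm Supp}\,\gamma)$ and the special fibre of the closure of
${\rm Supp}\,c$. As $f$ is surjective, the part of $\rho_1^{-1}(Z)$ outside
$U_2\cup U_3$ is the image of the part of $p_1^{-1}(\nu^{-1}Z)$ outside
$D_2\cup D_3$. By Lemma \ref{D}(3) it has dimension at most $d+g-1$, so it
contains no component of either cycle.
\end{proof}

\begin{proposition}\label{reduction}
If $c_0=\nu_*\gamma$, then
$$
\varphi_0=\nu_*p_{2*}\big(e^{\ell_B+\xi_3-\xi_1-\xi_2}\cdot[D]\cdot p_1^*\gamma\big),
$$
where the product is taken on $W$.
\end{proposition}

\begin{proof}
Under $\Gamma_\eta\cong X_\eta\times X_\eta$ the Poincar\'e class is
$\theta_3-\theta_1-\theta_2$, so
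$F(c)=\rho_{2*}(e^{\theta_3-\theta_1-\theta_2}\cdot\rho_1^*c)$. The $\theta_i$
come from line bundles on $\Gamma$. Specializing and using Lemma \ref{pull}, we
get
$$
\varphi_0=\rho_{2*}(e^{\theta_3-\theta_1-\theta_2}\cdot f_*p_1^*\gamma).
$$
Now $\rho_2f=\nu p_2$, and
$f^*(\theta_3-\theta_1-\theta_2)=\ell_B+\xi_3-\xi_1-\xi_2$ by \eqref{theta}. The
result follows from the projection formula for $f$ and for $D\subset W$.
\end{proof}

\section{A calculation with projective bundles - Proof of the theorems}

It remains to push forward along two $\PP^1$-bundles. Each push-forward amounts
to taking the coefficient of the corresponding $\xi_i$. We use the power series
$$
H^{+}=\sum_{n\ge0}\sum_{m=0}^n\frac{(-1)^m}{(n+2)!}\,s^mt^{n-m},\qquad
H^{-}=H^{+}(-s,-t).
$$
Since $\sum_{m=0}^n(-s)^mt^{n-m}=(t^{n+1}-(-s)^{n+1})/(s+t)$, they satisfy
\begin{equation}\label{H}
1+stH^{+}=\frac{se^{t}+te^{-s}}{s+t},\qquad
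1+stH^{-}=\frac{se^{-t}+te^{s}}{s+t}.
\end{equation}

\begin{lemma}\label{kernel}
The push-forward of $e^{\xi_3-\xi_1-\xi_2}\cdot[D]$ under
$(p_1,p_2):W\to\PP\times\PP$ is
$$
\kappa=1-H^{+}\,\xi_1(\xi_2-t)-H^{-}\,(\xi_1-s)\,\xi_2 .
$$
\end{lemma}

\begin{proof}
By \eqref{rel} we have $e^{\xi_3}(\xi_3-s-t)=\xi_3-s-t$ and
$e^{\xi_3}=1+\xi_3\,(e^{s+t}-1)/(s+t)$. So the push-forward is
\begin{equation}\label{closed}
e^{-\xi_1-\xi_2}\Big(1+(\xi_1+\xi_2)\,\frac{e^{s+t}-1}{s+t}\Big).
\end{equation}
We compare this with $\kappa$ in the ring
$\QQ[[s,t,\xi_1,\xi_2]]/(\xi_1^2-s\xi_1,\,\xi_2^2-t\xi_2)$, where $s$ and $t$
are now indeterminates. This ring is free over the domain $\QQ[[s,t]]$ with
basis $1,\xi_1,\xi_2,\xi_1\xi_2$, so an element is determined by its values at
$$
(\xi_1,\xi_2)=(0,0),\quad(s,t),\quad(s,0),\quad(0,t).
$$
The values of $\kappa$ are $1$, $1$, $1+stH^{+}$ and $1+stH^{-}$. By \eqref{H}
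these are also the values of \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{algeq}]
Put $z_1=q_1^*z$ and $w_1=q_1^*w$. By Proposition \ref{reduction} and Lemma
\ref{kernel}, the class $\varphi_0$ is obtained by pushing
$e^{\ell_B}\,\kappa\,(z_1+w_1\xi_1)$ forward along
$$
\PP\times\PP\longrightarrow B\times\PP\longrightarrow\PP
\stackrel{\nu}{\longrightarrow}X_0 .
$$
The first map sends the products of $z_1+w_1\xi_1$ with $1$, $\xi_1$ and
$\xi_1-s$ to $w_1$, $z_1+w_1s$ and $z_1$ respectively. On $B\times\PP$ we thus
obtain
$$
e^{\ell_B}\big(w_1+tH^{+}(z_1+w_1s)\big)
-e^{\ell_B}\big(H^{+}(z_1+w_1s)+H^{-}z_1\big)\,\xi_2 .
$$
Hence $\varphi_0=\nu_*(q^*a+q^*b\cdot\xi)$ with
\begin{align*}
a&=q_{2*}\big[e^{\ell_B}\big(w_1+tH^{+}(z_1+w_1s)\big)\big],\\
b&=-\,q_{2*}\big[e^{\ell_B}\big(H^{+}(z_1+w_1s)+H^{-}z_1\big)\big].
\end{align*}
For any class $\alpha$ on $B$ we have
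$q_{2*}(e^{\ell_B}\,q_1^*\alpha\,s^mt^r)=F_B(\alpha\delta^m)\cdot\delta^r$. The
part of degree $n$ of $H^{-}$ is $(-1)^n$ times that of $H^{+}$, and both vanish
for $n>\dim(B\times B)=2g-2$. Inserting the series therefore gives the
expressions for $a$ and $b$ in Theorem \ref{main}.

Modulo algebraic equivalence we have $s=t=0$ and $H^{+}=H^{-}=1/2$. Then
$a=F_B(w)$ and $b=-F_B(z)$, which is Theorem \ref{algeq}.
\end{proof}

\end{document}
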